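\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Disjoint curves and Smale--Barden manifolds]{On disjoint curves on rational surfaces and semi-regular Sasakian Smale--Barden manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth rational surfaces whose second rational homology is spanned by
pairwise disjoint smooth curves of positive genus. On one fixed surface all the genera can be
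made arbitrarily large, and the complement of the curves has finite fundamental group.
We deduce that Koll\'ar's bound on the torsion in the homology of a simply connected
Sasakian $5$-manifold is attained by semi-regular Sasakian structures, for every second Betti
number at least $50$. In particular, a conjecture of Mu\~noz, Rojo and Tralle fails even
in the simply connected case.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\mathbb{C}$. The manifolds of interest in this paper are the following.

\begin{defn}[{\cite{BG}, \cite{MRT}}]
A Smale--Barden manifold is a closed simply connected $5$-manifold $M$. A Sasakian structure
on $M$ is a Riemannian metric together with a K\"ahler structure on its metric cone.
\begin{itemize}
\item[(1)] It is quasi-regular if its Reeb flow is a circle action. Then $M$ is a Seifert
bundle over a projective surface $X$ with cyclic quotient singularities.
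\item[(2)] It is semi-regular if, in addition, $X$ is smooth.
\end{itemize}
\end{defn}

A basic problem of the subject is to decide which Smale--Barden manifolds are Sasakian
\cite[Chapter 10]{BG}. Write
\[
 H_{2}(M,\ZZ)=\ZZ^{k}\oplus\bigoplus_{p,i}(\ZZ/p^{i})^{c(p^{i})},\qquad
 \mathbf{t}(M)=\max_{p}\#\{i\,;\,c(p^{i})>0\},
\]
where $p$ runs over the primes. By Koll\'ar \cite{Kol06}, a Sasakian Smale--Barden manifold
satisfies
\begin{equation}\label{bound}
 \mathbf{t}(M)\le b_{2}(M)+1 .
\end{equation}
The torsion comes from curves of positive genus on $X$, as the next result shows.

\begin{theorem}[{\cite{Kol05}, \cite{Kol06}, \cite[Theorems 4.3.18, 7.5.2]{BG}; see also \cite[Section 2]{Mun}}]\label{seifert}
Let $X$ be a smooth projective surface and $D_{1},\dots ,D_{b}$ pairwise disjoint smooth
irreducible curves on $X$, of genera $g_{i}$. Let $0<\beta_{i}<m_{i}$ be integers with
$\gcd(\beta_{i},m_{i})=1$, let $m$ be the least common multiple of the $m_{i}$, and let
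$\mathcal{L}$ be a line bundle on $X$. There is a Seifert bundle $M\to X$ with multiplicity
$m_{i}$ along $D_{i}$ and with Chern class
$c=c_{1}(\mathcal{L})+\sum(\beta_{i}/m_{i})[D_{i}]$. It has the following properties.
\begin{itemize}
\item[(1)] If $c$ is ample, then $M$ carries a semi-regular Sasakian structure.
\item[(2)] $H_{1}(M,\ZZ)=0$ if and only if $H_{1}(X,\ZZ)=0$, the restriction map
$H^{2}(X,\ZZ)\to\bigoplus_{i}H^{2}(D_{i},\ZZ/m_{i})$ is surjective, and $mc$ is primitive. In this case
\[
 H_{2}(M,\ZZ)=\ZZ^{b_{2}(X)-1}\oplus\bigoplus_{i}(\ZZ/m_{i})^{2g_{i}} .
\]
\item[(3)] $\pi_{1}(M)$ has a cyclic normal subgroup whose quotient group is a quotient of
$\pi_{1}(X\setminus\bigcup D_{i})$.
\end{itemize}
\end{theorem}

In an arbitrary semi-regular Seifert bundle two of the curves $D_{i}$ may meet, but only if their
multiplicities are coprime, and (2) remains valid. So equality in (\ref{bound}) requires
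$b_{2}(X)$ disjoint curves of positive genus. For $b_{2}(X)=1$ a plane curve will do. It was
expected that nothing of the kind exists otherwise.

\begin{conjecture}[{Mu\~noz, Rojo and Tralle \cite{MRT}, in the form stated in \cite{CMST}}]\label{conjecture}
Let $X$ be a smooth projective surface with $b_{1}(X)=0$ and $b_{2}(X)>1$. Then
$H_{2}(X,\QQ)$ is not spanned by pairwise disjoint smooth curves of positive genus.
\end{conjecture}

The evidence concerns curves of small genus. Bounds for $b_{2}(X)$ were found in \cite{MRT} for
curves of genus at most $3$. In \cite[Theorem 29]{CMRV} it is shown that
$b_{2}(X)\le 2g^{2}-4g+3$ if one curve has genus $g$ and all the others are elliptic. These bounds gave
$5$-manifolds which are K-contact and have no semi-regular Sasakian structure. The first
K-contact Smale--Barden manifold with no Sasakian structure at all was obtained by Mu\~noz
\cite{Mun} from a related study of orbifolds with $b_{2}=3$.

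For Smale--Barden manifolds the condition $b_{1}(X)=0$ is not sufficient. The surface
has to be simply connected, and one must also control the fundamental group of the complement of the curves.
Our main result provides both.

\begin{theorem}\label{main_result}
For every integer $b\ge 51$ there is a smooth projective rational surface $X$ with $b_{2}(X)=b$
which has the following property. For every integer $g$, the surface $X$ contains pairwise disjoint
smooth irreducible curves $D_{1},\dots ,D_{b}$ such that
\begin{itemize}
\item[(1)] every $D_{i}$ has genus at least $g$;
\item[(2)] $D_{i}^{2}\in\{-2,-1,2\}$ for every $i$, so that the $D_{i}$ form a basis of $H_{2}(X,\QQ)$;
\item[(3)] $\pi_{1}(X\setminus\bigcup D_{i})$ is a finite $2$-group.
\end{itemize}
\end{theorem}

\begin{remark}
The closest earlier result is due to Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite[Section 3]{CMST}.
They found disjoint curves of positive genus spanning the homology of a rational surface
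with a cyclic quotient singularity. This gave quasi-regular Sasakian Smale--Barden
manifolds with equality in (\ref{bound}). They make fibres of a pencil negative by blowing
up one point on each, and we use this device too. Their singular point arises from
contracting a chain of rational curves which is left over. We remove
such curves one at a time by Cremona transformations instead.
\end{remark}

The application to $5$-manifolds is as follows.

\begin{corollary}\label{application}
Let $k\ge 50$ and $g\ge 1$. There are integers $g_{1},\dots ,g_{k+1}\ge g$ such that, for all odd
integers $m_{1},\dots ,m_{k+1}\ge 3$, some Smale--Barden manifold $M$ with
\[
 H_{2}(M,\ZZ)=\ZZ^{k}\oplus\bigoplus_{i=1}^{k+1}(\ZZ/m_{i})^{2g_{i}}
\]
carries a semi-regular Sasakian structure. In particular, taking $m_{i}=p^{i}$ for an odd prime $p$,
we obtain semi-regular Sasakian Smale--Barden manifolds with $b_{2}(M)=k$ and $\mathbf{t}(M)=k+1$.
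\end{corollary}

We do not claim that the constant $51$ is optimal, and we do not determine which genera occur.

\section{Quadratic transformations of double planes}

Our curves will be the exceptional curves of a morphism of degree two to the plane, together with the
preimage of a line. This section describes an operation which trades one exceptional curve for two
exceptional curves of large genus.

\begin{defn}\label{double_plane}
A double plane is a triple $(\pi,C,f)$ of the following kind.
\begin{itemize}
\item[(1)] $\pi:X\to Q$ is a finite morphism of degree two between smooth projective rational
surfaces. Its branch curve, which is smooth, is denoted by $B$.
\item[(2)] $C\cong\PP^{1}$ is a component of $B$.
\item[(3)] $f:Q\to\PP^{2}$ is a birational morphism which does not contract $C$.
\end{itemize}
\end{defn}

Put $\varphi=f\circ\pi$. Let $\Sigma\subset\PP^{2}$ be the finite set over which $f$ is not an
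isomorphism. We identify $Q\setminus f^{-1}(\Sigma)$ with $\PP^{2}\setminus\Sigma$. Let $h$ be the
pull back to $Q$ of the class of a line. Write $f$ as a sequence of $r$ blow-ups of points, and let
$e_{1},\dots ,e_{r}$ be the classes of the total transforms of their exceptional curves. We put
\[
 d=h\cdot C,\qquad \ell=\min\{\,d-1,\ (h-e_{1})\cdot C,\ \dots ,\ (h-e_{r})\cdot C\,\}.
\]
\emph{We always assume $\ell\ge 3$.} Thus $f(C)$ is a plane curve of degree $d\ge 4$.

For $x\in C$, let $0<\alpha<\beta$ be the orders of vanishing at $x$ of the linear forms on
$\PP^{2}$, pulled back to $C$. The weight of $x$ is $w(x)=(\alpha-1)+(\beta-2)$. The Pl\"ucker
formula reads
\begin{equation}\label{pluecker}
 \sum_{x\in C}w(x)=3(d-2).
\end{equation}
Let $w_{\Sigma}$ be the sum of the weights of the points of $C\cap f^{-1}(\Sigma)$.
By a \emph{flex} we mean a point of $C\setminus f^{-1}(\Sigma)$ of positive weight. At a flex
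we have $\alpha=1$, and the tangent line has contact of order $\beta\ge 3$.

\begin{defn}\label{good}
Let $g\ge 1$. A point $y\in\Sigma$ is $g$-good if the fibre $f^{-1}(y)$ is of one of two types.
\begin{itemize}
\item[(I)] It is a $(-1)$-curve $E\not\subset B$ which meets $B$ transversally, in at least
$2g+2$ points.
\item[(II)] It is the union of such a curve $E$ and of a $(-2)$-curve $N\subset B$ with $E\cdot N=1$.
\end{itemize}
\end{defn}

In both cases $\pi^{-1}(E)$ is a smooth irreducible curve of genus at least $g$ and of
self-intersection $-2$. In case (II) the reduced preimage of $N$ is a $(-1)$-curve, which meets
$\pi^{-1}(E)$ transversally in one point.

Fix a point $q\in\Sigma$, and number the blow-ups so that the first one is the blow-up of $q$.
Then $|h-e_{1}|$ is the base point free pencil on $Q$ given by the lines through $q$. Let $V$ be
the $5$-dimensional space of quadratic forms vanishing at $q$. It restricts injectively to $C$,
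because $d\ge 3$. For $x\in C$ let $v_{0}(x)<\dots <v_{4}(x)$ be the orders of vanishing of $V$ at
$x$, and let $V^{x}\subset V$ be the $2$-dimensional subspace of forms of order at least $v_{3}(x)$.

For $p\in C\setminus f^{-1}(\Sigma)$ we denote by $L$ the line through $p$ and $q$, and by $T$ the
tangent line of $C$ at $p$. Let $V_{p}\subset V$ be the subspace of forms vanishing on $C$ to
order at least two at $p$.

\begin{defn}\label{admissible}
The point $p$ is admissible for $q$ if the following conditions hold.
\begin{itemize}
\item[(a)] $T\cap\Sigma=\emptyset$, the line $T$ has contact of order exactly two with $C$ at $p$, and it
meets $B$ transversally elsewhere.
\item[(b)] The strict transform of $L$ on $Q$ is a whole fibre of $|h-e_{1}|$ and meets $B$
transversally.
\item[(c)] At no point of $T\cap C$ does the tangent line of $C$ pass through $q$.
\item[(d)] $V_{p}\cap V^{x}=0$ for every $x\in C\cap f^{-1}(\Sigma)$.
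\end{itemize}
\end{defn}

\begin{lemma}\label{cofinite}
All but finitely many points of $C$ are admissible for $q$.
\end{lemma}

\begin{proof}
The curve $f(C)$ is not a line. By biduality, only finitely many of its tangent lines pass through
a given point, are flex lines or bitangents, or are tangent to another given irreducible curve.
This gives (a). It also gives (c), because $T$ only has to avoid finitely many points.
The pencil $|h-e_{1}|$ has only finitely many fibres which are reducible or not transversal to $B$,
and $C$ lies in no fibre because $(h-e_{1})\cdot C>0$. This gives (b). Finally,
$V_{p}\cap V^{x}\ne 0$ only if $p$ is a zero of the Wronskian of $V^{x}$.
\end{proof}

Let $p$ be admissible. Let $Q'\to Q$ be the blow-up of $p$, followed by the blow-up of the point where
the exceptional curve meets the strict transform of $C$. Let $a_{1},a_{2}$ be the classes of the total
transforms of the two exceptional curves. Over $p$ lie a $(-2)$-curve $N$ of class $a_{1}-a_{2}$ and
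a $(-1)$-curve of class $a_{2}$. The strict transforms of $C$, $L$ and $T$ have classes
\[
 C'=C-a_{1}-a_{2},\qquad L'=h-e_{1}-a_{1},\qquad T'=h-a_{1}-a_{2}.
\]

Choose local coordinates $(x,y)$ at $p$ with $B=\{y=0\}$. Then $X$ has local coordinates $(x,z)$
with $y=z^{2}$. Let $X^{\flat}\to X$ be the blow-up of the point over $p$. Let
$X'\to X^{\flat}$ be the blow-up of the point of the exceptional curve given by the direction $x=0$.
The ideals $(x,y)$ and $(x^{2},y)$ become invertible on $X'$, so $\pi$ lifts to a morphism
$\pi':X'\to Q'$. Both $X'$ and $Q'$ have exactly two curves over $p$, hence $\pi'$ is finite. Its branch curve
$B'$ is the disjoint union of $N$ and the strict transform of $B$.
Note that $\pi'$ and $C'$ depend on $p$, but not on $f$ or $q$.

\begin{prop}\label{transformation}
The class $h'=2h-e_{1}-a_{1}-a_{2}$ defines a birational morphism $f':Q'\to\PP^{2}$, and
$(\pi',C',f')$ is a double plane. If we mark its invariants with a prime, then the following hold.
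\begin{itemize}
\item[(1)] The curves contracted by $f'$ are $T'$, $L'$, $N$, and all the curves contracted by $f$
except for one curve over $q$. The sets $T'$ and $L'\cup N$ are the fibres of $f'$ over two
points $t$ and $s$.
\item[(2)] $d'\ge d+\ell-2$ and $\ell'\ge\ell$.
\item[(3)] If $\ell\ge 2g+3$, then $t$ is $g$-good of type {\rm (I)} and $s$ is $g$-good of type {\rm (II)}.
Every $g$-good point of $\Sigma\setminus\{q\}$ gives a $g$-good point of $\Sigma'$ with the same fibre.
\item[(4)] $w'_{\Sigma'}\le w_{\Sigma}$.
\end{itemize}
\end{prop}

\begin{proof}
Since $q\notin T$, the space $V_{p}$ is the net of conics through $q$ which are tangent to $T$ at $p$.
It defines a quadratic Cremona transformation. After the blow-up of its three base points, this
transformation becomes a morphism which contracts exactly the strict transforms of $T$ and $L$ and the
$(-2)$-curve over $p$. The surface $Q'$ is a further blow-up, so we obtain $f'$.
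The remaining contracted curves are those contracted by the morphism from $Q$ to the blow-up of
$\PP^{2}$ at $q$. They are disjoint from $T'$ and $N$ by (a). They lie in reducible fibres of
$|h-e_{1}|$, so they are disjoint from $L'$ by (b). Moreover $T'\cdot L'=T'\cdot N=0$ and
$L'\cdot N=1$. The fibres of $f'$ are connected, and (1) follows.

We have
\[
 d'=h'\cdot C'=d+(h-e_{1})\cdot C-2\ge d+\ell-2>d .
\]
The total exceptional classes of $f'$ are $e_{2},\dots ,e_{r}$, $T'$, $L'$ and $L'+N$. For $i\ge 2$ we have
$(h'-e_{i})\cdot C'=d'-e_{i}\cdot C\ge\ell$. The classes $h'-T'$, $h'-L'$ and $h'-L'-N$ are equal to
$h-e_{1}$, $h-a_{2}$ and $h-a_{1}$. Their degrees on $C'$ are $(h-e_{1})\cdot C$, $d-1$ and $d-1$.
This proves (2).

By (a) and (b), the $(-1)$-curves $T'$ and $L'$ are transversal to $B'$. They meet $C'$ in $d-2$ and
$(h-e_{1})\cdot C-1$ points, and both numbers are at least $\ell-1$. Nothing changes in a
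neighbourhood of the fibres over $\Sigma\setminus\{q\}$. This proves (3).

For (4) we identify $C'$ with $C$. The morphism $f'|_{C'}$ is given by $V_{p}$ after removal of its base
points. By (1), a point $x$ of $C'$ over $\Sigma'$ either lies in $f^{-1}(\Sigma)$, or is a point of
$(L\cup T)\cap C$ other than $p$. Let $\lambda$ be a general linear form vanishing at $q$.

Suppose that $x\in f^{-1}(\Sigma)$, and let $\mu$ be the order of $\lambda$ at $x$. Every form
in $V$ lies in the ideal generated by the linear forms vanishing at $q$, so it has order at least
$\mu$. The products of $\lambda$ with linear forms have orders $\mu$, $\mu+\alpha$ and $\mu+\beta$. Hence
\[
 v_{0}(x)=\mu,\qquad v_{1}(x)\le\mu+\alpha,\qquad v_{2}(x)\le\mu+\beta .
\]
By (d), the orders of vanishing of $V_{p}$ at $x$ are $v_{0}(x),v_{1}(x),v_{2}(x)$. Therefore
$w'(x)\le w(x)$.

Suppose that $x\notin f^{-1}(\Sigma)$, and let $\lambda_{L},\lambda_{T}$ be equations of $L,T$. If $x\in L$,
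the forms $\lambda_{T}\lambda$, $\lambda_{T}\lambda_{L}$, $\lambda_{L}^{2}$ of $V_{p}$ have orders $0,1,2$ at
$x$ by (b). If $x\in T$, let $\lambda_{x}$ be an equation of the line through $q$ and $x$. Then
$\lambda_{L}^{2}$, $\lambda_{T}\lambda$, $\lambda_{T}\lambda_{x}$ have orders $0,1,2$ by (a) and (c). In
both cases $w'(x)=0$. This proves (4).
\end{proof}

We call $(\pi',C',f')$ the \emph{transform} of $(\pi,C,f)$ at $(q,p)$. Assertion (4) is used to find flexes.

\begin{lemma}\label{flex}
If $d>w_{\Sigma}+4$, then for every $q\in\Sigma$ there is a flex whose tangent line does not pass through $q$.
\end{lemma}

\begin{proof}
By (\ref{pluecker}), the flexes have total weight $3(d-2)-w_{\Sigma}>2d-2$. The projection of $C$ from $q$
has degree at most $d$, so its ramification divisor has degree at most $2d-2$. A flex $x$ whose tangent
line contains $q$ appears in this divisor with multiplicity $w(x)+1$. Hence not all flexes are of this kind.
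\end{proof}

\section{Proof of Theorem \ref{main_result}}

Our first task is to follow fundamental groups through a transform. As in the work of Deligne and Nori on
Zariski's conjecture (see \cite{FL} and \cite{Nori}), we compute in a neighbourhood of a moving curve.

\begin{lemma}\label{bertini}
Let $Y$ be a smooth projective surface, $\psi:Y\to\PP^{2}$ a surjective morphism and $W\subset Y$ a
non-empty Zariski open set. Let $\Lambda$ be any line and $\mathcal{N}$ a connected open neighbourhood of
$\psi^{-1}(\Lambda)$ in the classical topology. Then $\pi_{1}(\mathcal{N}\cap W)\to\pi_{1}(W)$ is surjective.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{FL}, for all lines $\Lambda_{1}$ in a non-empty Zariski open set of the dual plane,
the curve $\psi^{-1}(\Lambda_{1})\cap W$ is irreducible and its fundamental group surjects onto $\pi_{1}(W)$.
If $\Lambda_{1}$ is close enough to $\Lambda$, then $\psi^{-1}(\Lambda_{1})\subset\mathcal{N}$, because $\psi$ is
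proper.
\end{proof}

For a double plane and a subset $S\subset\Sigma$ we put $W(S)=\varphi^{-1}(\PP^{2}\setminus S)\subset X$.

\begin{lemma}\label{fundamental_group}
Let $(\pi,C,f)$ be a double plane with $d>w_{\Sigma}+4$. Let $q\in\Sigma$, and let
$S\subset\Sigma\setminus\{q\}$ be a set of $g$-good points. Let $p$ be admissible for $q$. In the transform
at $(q,p)$, consider $S'=S\cup\{s,t\}\subset\Sigma'$ and $W'=W(S')\subset X'$. If $\pi_{1}(W(S))$ is nilpotent,
then so is $\pi_{1}(W')$.
\end{lemma}

\begin{proof}
When $p$ varies among the admissible points, the surfaces $X'$ form a smooth proper family, and the curves
$X'\setminus W'$ form a relative simple normal crossing divisor. The base is connected by Lemma \ref{cofinite}.
By Ehresmann's theorem, the diffeomorphism type of $W'$ does not depend on $p$. So we may take $p$ as close
as we like to a flex $x_{0}$ whose tangent line misses $q$. Such a flex exists by Lemma \ref{flex}.

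We work on $X^{\flat}$. Let $G$ be the exceptional curve of $X^{\flat}\to X$, and let $\hat{L}$ and $\hat{T}$
be the images in $X^{\flat}$ of $\pi'^{-1}(L')$ and $\pi'^{-1}(T')$. The curves $\hat{L}$ and $\hat{T}$ are smooth, irreducible and disjoint.
The curve $G$ meets $\hat{T}$ transversally in two points. It meets $\hat{L}$ transversally in one point, which is the
centre of $X'\to X^{\flat}$. Hence
\[
 W'=W^{\flat}\setminus(\hat{L}\cup\hat{T}),
\]
where $W^{\flat}\subset X^{\flat}$ is the preimage of $W(S)$. Note that $\pi_{1}(W^{\flat})=\pi_{1}(W(S))$.
Put $G^{\circ}=G\cap W'$. This is a sphere with three punctures.

First we show that the image of $\pi_{1}(G^{\circ})$ in $\pi_{1}(W')$ is generated by one element $\theta$, and that
every positive meridian of $\hat{T}$ in $G^{\circ}$ is mapped to $\theta$. Choose affine coordinates $(x,y)$ centred
at $x_{0}$, such that the lines through $q$ are $x=\mathrm{const}$ and the tangent line at $x_{0}$ is $y=0$.
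Near $x_{0}$ the curve $B$ is a graph $y=\gamma(x)$, where $\gamma$ vanishes to order at least three at $0$. A
neighbourhood in $W(S)$ of the point over $x_{0}$ is a bidisc $\{|x|<\varepsilon,\ |z|<\varepsilon\}$, with
$y=\gamma(x)+z^{2}$. Let $p=(\xi,\gamma(\xi))$ and write
\[
 \gamma(x)-\gamma(\xi)-\gamma'(\xi)(x-\xi)=(x-\xi)^{2}u_{\xi}(x).
\]
The function $u_{\xi}(x)$ is holomorphic in $(\xi,x)$, and $u_{0}(x)=\gamma(x)/x^{2}$ has an isolated zero at $0$.
Fix $0<\delta<\varepsilon/2$ such that $|u_{\xi}(x)|<1$ for $|\xi|,|x|<\delta$. If $\xi$ is small enough, then $u_{\xi}$ has a
zero $x_{1}$ with $|x_{1}|<\delta$, by Rouch\'e's theorem.

The substitution $z=(x-\xi)\zeta$ identifies $U=\{|x|<\delta,\ |\zeta|<1\}$ with an open subset of
$W^{\flat}\setminus\hat{L}$. In $U$ we have
\[
 G=\{x=\xi\},\qquad \hat{T}=\{\zeta^{2}+u_{\xi}(x)=0\}.
\]
Away from the zeros of $u_{\xi}$, the projection of $U\setminus\hat{T}$ to the $x$-disc is a locally trivial bundle
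of twice punctured discs over a connected base. Its fibre over $\xi$ carries the whole of $\pi_{1}(G^{\circ})$. Move this fibre to a
point $x$ close to $x_{1}$. Its fundamental group is then carried by a small disc which contains both punctures.
This disc lies in a small neighbourhood $U_{1}$ of the point $(x_{1},0)$ of $\hat{T}$. Since $\hat{T}$ is smooth, we can choose
$U_{1}$ so that $\pi_{1}(U_{1}\setminus\hat{T})\cong\ZZ$, generated by the positive meridian. This proves the assertion.

Next we show that $\theta$ is central in $\pi_{1}(W')$. The preimage of the line $T$ in $X^{\flat}$ is
$G\cup\hat{T}$. It has a plumbed neighbourhood $\mathcal{N}=\mathcal{N}_{1}\cup\mathcal{N}_{2}$ in $W^{\flat}$.
Here $\mathcal{N}_{1}$ is a disc bundle over $G$ which meets $\hat{L}\cup\hat{T}$ in three fibres, and
$\mathcal{N}_{2}$ is a disc bundle over $\hat{T}$ disjoint from $\hat{L}$. The set $\mathcal{N}_{1}\cap W'$ retracts onto
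$G^{\circ}$, the set $\mathcal{N}_{2}\cap W'$ is an oriented bundle of punctured discs, and their intersection has two
components. Take the base point in one of them. By van Kampen's theorem, $\pi_{1}(\mathcal{N}\cap W')$ is generated
by $\pi_{1}(\mathcal{N}_{1}\cap W')$, by $\pi_{1}(\mathcal{N}_{2}\cap W')$, and by a loop $\kappa$ which goes to the other
component inside $\mathcal{N}_{1}$ and returns inside $\mathcal{N}_{2}$. The image of the first group is
$\langle\theta\rangle$. The meridian of $\hat{T}$ is central in the second group. Finally,
$\kappa\theta\kappa^{-1}$ is represented by a positive meridian of $\hat{T}$ inside $\mathcal{N}_{1}\cap W'$, so it is equal to
$\theta$ in $\pi_{1}(W')$. By Lemma \ref{bertini}, $\theta$ is central.

The kernel of the surjection $\pi_{1}(W')\to\pi_{1}(W^{\flat})$ is normally generated by a meridian of $\hat{T}$ and a
meridian of $\hat{L}$. Both can be taken in $G^{\circ}$, so the kernel is $\langle\theta\rangle$. Thus
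$\pi_{1}(W')$ is a central extension of a nilpotent group, and hence nilpotent.
\end{proof}

It remains to find double planes to begin with. We use the classical fact, going back to Nagata \cite{Nag} (see also
\cite{Har}), that a blow-up of the plane in nine points may have infinitely many contractions to the plane.

\begin{lemma}\label{start}
There are a double cover $\pi_{0}:X_{0}\to Q_{0}$ with $b_{2}(X_{0})=b_{2}(Q_{0})=18$, a curve $C\subset Q_{0}$ and
morphisms $f_{n}:Q_{0}\to\PP^{2}$ such that $(\pi_{0},C,f_{n})$ is a double plane for all large $n$. Its invariants satisfy
$d_{n}\to\infty$ and $\ell_{n}/d_{n}\to 2/3$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Delta$ be an elliptic curve and $A_{1},A_{2}$ line bundles of degree two on $\Delta$ such that $A_{1}-A_{2}$ is
not torsion. They embed $\Delta$ in $\PP^{1}\times\PP^{1}$ as a curve of bidegree $(2,2)$. Choose a fibre $F$ of the
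first projection meeting $\Delta$ in two points $u,v$, such that $u-v$ and $A_{1}-A_{2}$ are linearly independent
over $\ZZ$ in $\mathrm{Pic}^{0}(\Delta)$. Blow up four times at $u$ and four times at $v$, always on the strict transform
of $\Delta$. Call the resulting surface $J$, and write again $\Delta$ for the strict transform. Then $b_{2}(J)=10$, the curve
$\Delta\in|-K_{J}|$ is nef, and $\Delta^{2}=0$. The total transform of $F$ is a reduced chain of nine smooth rational curves. Let
$C$ be any other fibre.

Let $Q_{0}$ be the blow-up of $J$ at the eight nodes of the chain. Let $B$ be the union of $C$ and the strict
transforms of the nine curves. It consists of ten disjoint smooth rational curves, and its class is $2C$ minus twice
the sum of the eight exceptional curves. So there is a smooth double cover $X_{0}\to Q_{0}$ branched along $B$.
It is birational to the base change of $J\to\PP^{1}$ by a double cover $\PP^{1}\to\PP^{1}$, hence rational. The Euler
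numbers of $Q_{0}$ and $B$ are both $20$. Therefore that of $X_{0}$ is $20$, and $b_{2}(X_{0})=18$.

The lattice $\Delta^{\perp}\subset\mathrm{Pic}(J)$ has rank $9$. Its image in $\mathrm{Pic}^{0}(\Delta)$ contains
$A_{1}-A_{2}$ and $u-v$, so the kernel of the restriction map has rank at most $7$. This kernel contains all curves disjoint
from $\Delta$. Hence there is a class $\eta\in\Delta^{\perp}\setminus\QQ\Delta$ orthogonal to all these curves. The number
$\eta^{2}$ is even, and it is negative by the Hodge index theorem. For $n\in\ZZ$ put
\[
 \tau_{n}(x)=x+n(x\cdot\Delta)\eta-\Bigl(n(x\cdot\eta)+\frac{n^{2}}{2}(x\cdot\Delta)\eta^{2}\Bigr)\Delta .
\]
This is an isometry of $\mathrm{Pic}(J)$ with inverse $\tau_{-n}$. It fixes $\Delta$ and the classes of all curves disjoint from
$\Delta$. Any other irreducible curve $\Gamma$ has $\Gamma\cdot\Delta>0$. For such a curve
\[
 \chi(\tau_{n}\Gamma)=\chi(\Gamma)=p_{a}(\Gamma)+\Gamma\cdot\Delta>0,
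\]
and $h^{2}(\tau_{n}\Gamma)=0$ because $(K_{J}-\tau_{n}\Gamma)\cdot\Delta<0$. So all $\tau_{n}$ preserve the set of effective classes,
and therefore the nef cone.

Fix a birational morphism $J\to\PP^{2}$, with classes $h,e_{1},\dots ,e_{9}$. The class $h_{n}=\tau_{n}(h)$ is nef, with
$h_{n}^{2}=1$ and $h_{n}\cdot\Delta=3$. We have $H^{0}(K_{J}+h_{n})=0$ since $(K_{J}+h_{n})\cdot h_{n}<0$, and
$H^{1}(K_{J}+h_{n})=0$ by Kawamata--Viehweg vanishing. Thus $H^{0}(J,h_{n})\cong H^{0}(\Delta,h_{n}|_{\Delta})$. So
$|h_{n}|$ gives a rational map to $\PP^{2}$ which embeds $\Delta$ as a cubic. This map is dominant, because $J$ is rational.
Let $P$ and $Z$ be the moving and the fixed part of $|h_{n}|$. From
\[
 1=h_{n}^{2}\ge h_{n}\cdot P\ge P^{2}\ge 1
\]
we get $h_{n}\cdot Z=Z^{2}=0$, so $Z=0$ by the Hodge index theorem. As $P^{2}=1$, the map is a birational morphism.
Its total exceptional classes are the classes $e\in h_{n}^{\perp}$ with $e^{2}=e\cdot K_{J}=-1$, that is, the $\tau_{n}(e_{i})$.

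Let $f_{n}$ be the composition of this morphism with $Q_{0}\to J$. Since $\Delta\cdot C=2$, we have
\[
 \tau_{n}(x)\cdot C=|\eta^{2}|\,(x\cdot\Delta)\,n^{2}+O(n).
\]
Now $h\cdot\Delta=3$ and $(h-e_{i})\cdot\Delta=2$, and the eight exceptional curves of $Q_{0}\to J$ are disjoint from $C$.
This gives the two limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_result}]
Take the double planes of Lemma \ref{start}. We only consider $n$ so large that
\begin{equation}\label{large}
 \ell_{n}\ge 5\qquad\text{and}\qquad 4\ell_{n}>2d_{n}+6 .
\end{equation}
Put $g_{n}=\lfloor(\ell_{n}-3)/2\rfloor$, so that $g_{n}\to\infty$. Put $\nu=b-22\ge 29$.

For $0\le j\le\nu$ we construct double covers $\pi_{j}:X_{j}\to Q_{j}$ which do not depend on $n$. We also construct
double planes $(\pi_{j},C,f_{n,j})$ and subsets $S_{n,j}$ of the corresponding sets $\Sigma_{n,j}$. Here $C$ also denotes its strict
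transforms. We begin with $f_{n,0}=f_{n}$ and $S_{n,0}=\emptyset$. In step $j$ we first choose, for each $n$,
a point $q_{n,j}\in\Sigma_{n,j-1}$ by the following rule.
\begin{itemize}
\item[(1)] If $1\le j\le 4$, the point is arbitrary.
\item[(2)] If $5\le j\le 29$, the point lies outside $S_{n,j-1}$.
\item[(3)] If $j\ge 30$, it is the point $t$ created in step $j-1$.
\end{itemize}
By Lemma \ref{cofinite}, all but countably many points of $C$ are admissible for $q_{n,j}$ for every $n$. Let $p_{j}$ be such a
point, and let $(\pi_{j},C,f_{n,j})$ be the transform at $(q_{n,j},p_{j})$. The cover $\pi_{j}$ and the new
$(-2)$-curve $N_{j}$ do not depend on $n$. We put $S_{n,j}=\emptyset$ for $j\le 4$, and
\[
 S_{n,j}=(S_{n,j-1}\setminus\{q_{n,j}\})\cup\{s,t\}\qquad\text{for } j\ge 5 .
\]

\begin{claim}\label{all_good}
The rule can be followed. We have $S_{n,\nu}=\Sigma_{n,\nu}$, and this set consists of $b-1$ points, all of them
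$g_{n}$-good. The $(-2)$-curves in the fibres of type {\rm (II)} are $N_{5},\dots ,N_{\nu}$.
\end{claim}

\begin{proof}
By Proposition \ref{transformation} (2), the invariant $\ell$ never drops below $\ell_{n}$. So all points of $S_{n,j}$ are
$g_{n}$-good by Proposition \ref{transformation} (3). Since $b_{2}(Q_{4})=26$, the morphism $f_{n,4}$ contracts $25$ curves. By
Proposition \ref{transformation} (1), each of the steps $5,\dots ,29$ lowers by one the number of contracted curves which do
not lie over $S_{n,j}$. Hence these steps are possible, and $S_{n,29}=\Sigma_{n,29}$ has $50$ points. Each later step removes one
point of type (I) and adds one point of each type. At the end there are $50+(\nu-29)=b-1$ points, and no point of type (II) has been
removed from $S_{n,j}$.
\end{proof}

\begin{claim}\label{nilpotent}
The group $\pi_{1}(W(S_{n,\nu}))$ is nilpotent.
\end{claim}

\begin{proof}
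By (\ref{pluecker}) and Proposition \ref{transformation} (4), we have $w_{\Sigma}\le 3(d_{n}-2)$ at every stage. By
Proposition \ref{transformation} (2) and (\ref{large}), after four or more steps we have
\[
 d\ge d_{n}+4(\ell_{n}-2)>3d_{n}-2\ge w_{\Sigma}+4 .
\]
The surface $W(S_{n,4})=X_{4}$ is rational, hence simply connected. Let $j\ge 5$ and suppose that $\pi_{1}(W(S_{n,j-1}))$ is
nilpotent. Then so is its quotient $\pi_{1}(W(S_{n,j-1}\setminus\{q_{n,j}\}))$. By Lemma \ref{fundamental_group},
$\pi_{1}(W(S_{n,j}))$ is nilpotent.
\end{proof}

The reduced preimages of $N_{5},\dots ,N_{\nu}$ are disjoint $(-1)$-curves on $X_{\nu}$. Let $X$ be the surface obtained by contracting
them. It is a smooth rational surface which does not depend on $n$, and
\[
 b_{2}(X)=18+2\nu-(\nu-4)=b .
\]
Given $g$, choose $n$ with $g_{n}\ge g$. The morphism $f_{n,\nu}\circ\pi_{\nu}$ descends to a morphism $\psi:X\to\PP^{2}$. By
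Claim \ref{all_good} and the observation after Definition \ref{good}, its reduced fibres over $\Sigma_{n,\nu}$ are $b-1$ disjoint
smooth irreducible curves $D_{1},\dots ,D_{b-1}$ of genus at least $g$. Their self-intersection is $-2$ for type (I) and $-1$ for
type (II). Their complement is $W=W(S_{n,\nu})$.

Let $D_{b}$ be the preimage of a general line. It is a smooth curve in $W$ with $D_{b}^{2}=2$. It is a double cover of the line with
at least $d_{n}$ branch points, so it is irreducible of genus at least $g$. This proves (1) and (2).

Let $\mathcal{N}\subset W$ be a tubular neighbourhood of $D_{b}$. The meridian of $D_{b}$ is central in
$\pi_{1}(\mathcal{N}\setminus D_{b})$. By Lemma \ref{bertini} it is central in $\Pi=\pi_{1}(W\setminus D_{b})$. So $\Pi$ is
a central extension of $\pi_{1}(W)$, and it is nilpotent by Claim \ref{nilpotent}. As $X$ is simply connected, the
abelianization of $\Pi$ is the cokernel of
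\[
 H_{2}(X,\ZZ)\to\ZZ^{b},\qquad x\mapsto(x\cdot D_{1},\dots ,x\cdot D_{b}).
\]
By (2), this cokernel is killed by $2$. The graded pieces of the lower central series of $\Pi$ are quotients of tensor powers of
the abelianization. Hence $\Pi$ is a finite $2$-group, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{application}]
Apply Theorem \ref{main_result} with $b=k+1$, and let $g_{i}$ be the genus of $D_{i}$. Let $m$ be the least common multiple of the
$m_{i}$ and put $A_{0}=\sum(m/m_{i})D_{i}$. If a prime $p$ divides $m$, then $p$ is odd and $p\nmid m/m_{i}$ for some $i$. For this $i$
the number $A_{0}\cdot D_{i}=(m/m_{i})D_{i}^{2}$ is prime to $p$. So $A_{0}$ is not divisible by $p$ in
$\mathrm{Pic}(X)=H^{2}(X,\ZZ)$.

Choose an ample class congruent to $A_{0}$ modulo $m$, and write it as $aA$ with $a>0$ and $A$ primitive. By the above,
$a$ is prime to $m$. Choose $0<\beta_{i}<m_{i}$ with $a\beta_{i}\equiv 1\pmod{m_{i}}$. Then
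\[
 A\equiv\sum_{i}\beta_{i}\frac{m}{m_{i}}D_{i}\pmod{m},
\]
so $A/m=c_{1}(\mathcal{L})+\sum(\beta_{i}/m_{i})[D_{i}]$ for some line bundle $\mathcal{L}$. Let $M$ be the Seifert bundle of
Theorem \ref{seifert} with Chern class $c=A/m$. It carries a semi-regular Sasakian structure, since $A$ is ample.

Each $D_{i}^{2}$ is a unit modulo $m_{i}$ and the curves are disjoint. Hence the restriction map in Theorem \ref{seifert} (2) is
surjective. Therefore $H_{1}(M,\ZZ)=0$, and $H_{2}(M,\ZZ)$ is the required group. By Theorem \ref{seifert} (3) and
Theorem \ref{main_result} (3), the group $\pi_{1}(M)$ is solvable. Its abelianization is trivial, so $M$ is simply connected.
\end{proof}

\end{document}
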